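# A short proof that the deterministic Diamond points have optimal $L^2$ cap discrepancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beltrán, Marzo and Ortega-Cerdà proved that an explicit set of $N$ points on $\mathbb S^2$ has Riesz energy deficit of the optimal order $N^{1-\alpha/2}$ for every $0<\alpha<2$. We give a short, self-contained proof. One Taylor expansion of $|z|^\alpha$ bounds the deficit of any point set lying close to the centroids of an equal-area partition into small cells. A symmetry argument shows that the Diamond points are such a set.

## 1. Introduction

Let $\sigma$ be normalized area measure on $\mathbb S^2\subset\mathbb R^3$, and fix $0<\alpha<2$. The *energy deficit* of an $N$-point set $X\subset\mathbb S^2$ is
$$
\Delta_\alpha(X)=I_\alpha N^2-\sum_{x,y\in X}|x-y|^\alpha,
\qquad
I_\alpha=\iint|u-v|^\alpha\,d\sigma(u)\,d\sigma(v)=\frac{2^{\alpha+1}}{\alpha+2}.
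$$

The *deterministic Diamond points* $\mathcal P_N$ of [5], a variant of the Diamond ensemble [4], are defined as follows. For $N\ge4$ put $M=\lfloor\sqrt N/2\rfloor$ and
$$
r_j=r_{2M-j}=4j\quad(1\le j<M),\qquad r_M=N-4M(M-1),
$$
so that $\sum_j r_j=N$. Cut the sphere, from north to south, into $2M-1$ horizontal bands of areas $r_j/N$. The $j$-th band consists of the points whose height $t$ satisfies $|t-h_j|\le r_j/N$, where
$$
h_j=1-\frac2N\sum_{k<j}r_k-\frac{r_j}N .
$$
The set $\mathcal P_N$ consists of $r_j$ equally spaced points on the parallel of height $h_j$, for each $j$. Each of these polygons may be rotated arbitrarily about the vertical axis.

**Theorem 1** (Beltrán, Marzo and Ortega-Cerdà [5]). *For every $0<\alpha<2$ there is a constant $C_\alpha$ such that, for all $N\ge4$ and all rotations of the polygons,*
$$
0\le\Delta_\alpha(\mathcal P_N)\le C_\alpha N^{1-\alpha/2}.
$$

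### Previous results

The least possible deficit of $N$ points has order $N^{1-\alpha/2}$. For $\alpha=1$ the upper bound is due to Stolarsky [11], building on Alexander [2], and the lower bound to Beck [3]. The general case is due to Wagner [12]. For $\alpha=1$ this order corresponds to $L^2$ cap discrepancy $N^{-3/4}$. Before [5], the best discrepancy bounds for explicit sets had order $N^{-1/2}$; see [1, 8].

To my knowledge, the proof in [5] is the only previous proof of Theorem 1. It spreads the points uniformly over their parallels, which splits the deficit into two parts.

- The longitudinal part requires uniform bounds for the Fourier coefficients of $(A-B\cos\theta)^{\alpha/2}$, Poisson summation, and an estimate for a sum of greatest common divisors.
- The latitudinal part requires bounds for fourth derivatives of the kernel averaged over two parallels. These are obtained by a case analysis of polar, neighbouring, separated, unequal and opposite bands.

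### What is new

We compare each point directly with a small cell around it, using the linear structure of $\mathbb R^3$. Neither of the two parts above then arises, and the poles need no separate treatment. The argument gives the following general estimate. Constants in $\lesssim$ and $O(\cdot)$ depend only on $\alpha$.

**Proposition 2.** *Let $X\subset\mathbb S^2$ have $N$ points. Let $(R_x)_{x\in X}$ be a measurable partition of $\mathbb S^2$, up to null sets, such that $\sigma(R_x)=1/N$ and $|u-x|\le\delta$ for all $u\in R_x$. Let*
$$
m_x=N\int_{R_x}(u-x)\,d\sigma(u)\in\mathbb R^3
$$
*be the vector from $x$ to the centroid of its cell. Then*
$$
0\le\Delta_\alpha(X)\lesssim N^2\delta^{2+\alpha}+N\sum_{x\in X}|m_x|^2 .
$$

We prove this in Section 2. In Section 3 we check that, for $\mathcal P_N$, the two terms on the right are $O(N^{1-\alpha/2})$ and $O(\log N)$. These two sections are the whole proof, and they use only calculus.

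The tools are classical. Equal-area partitions were used for this problem in [2, 11], and cells like ours appear in [9] and, for the Diamond ensemble, in [8]. Cancellation of low-order moments is the principle behind the midpoint rule and multipole expansions; it is used in [5] in the height variable alone. The power series argument for $\Delta_\alpha\ge0$ goes back to Schoenberg [10]; see also [6].

## 2. Proof of Proposition 2

For $x\in\mathbb S^2$ and $0\le r\le2$, the cap $\{u:|u-x|\le r\}$ has measure $r^2/4$. Hence, for continuous $f$,
$$
\int f(|x-u|)\,d\sigma(u)=\frac12\int_0^2f(r)\,r\,dr. \tag{1}
$$
In particular, $\int|x-u|^\alpha\,d\sigma(u)=I_\alpha$ for every $x\in\mathbb S^2$.

**Step 1: the deficit as a sum of mixed differences.** Let $K(z)=|z|^\alpha$ for $z\in\mathbb R^3$. Given $x,y\in X$, possibly equal, let $x+\xi$ and $y-\eta$ be independent random points, uniformly distributed in $R_x$ and $R_y$ respectively. Thus
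$$
|\xi|,|\eta|\le\delta,\qquad \mathbb E\xi=m_x,\qquad \mathbb E\eta=-m_y .
$$
Put $z=x-y$ and
$$
T_{xy}=\mathbb E\big[K(z+\xi+\eta)-K(z+\xi)-K(z+\eta)+K(z)\big].
$$
The uniform probability measures on the cells add up to $N\sigma$. So, by (1), each of $\mathbb EK(z+\xi+\eta)$, $\mathbb EK(z+\xi)$ and $\mathbb EK(z+\eta)$ sums over $x,y\in X$ to $I_\alpha N^2$. Therefore
$$
\Delta_\alpha(X)=-\sum_{x,y\in X}T_{xy}. \tag{2}
$$

**Step 2: one pair of cells.** Write $d=d_{xy}=|x-y|+2\delta$. We claim that
$$
|T_{xy}|\lesssim\delta^4d^{\alpha-4}+\big(|m_x|^2+|m_y|^2\big)\,d^{\alpha-2}. \tag{3}
$$

The four values of $K$ in $T_{xy}$ lie in $[0,d^\alpha]$. If $d\le6\delta$, this already gives $|T_{xy}|\le2d^\alpha\lesssim\delta^4d^{\alpha-4}$.

Suppose that $d>6\delta$. For $|w|\le2\delta$ we have $d/3\le|z+w|\le d$. Since $K$ is smooth away from $0$ and homogeneous of degree $\alpha$, its derivatives of order $k\le4$ at $z+w$ are $O(d^{\alpha-k})$. Taylor's formula gives
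$$
K(z+w)=K(z)+\nabla K(z)\cdot w+Q(w,w)+S(w,w,w)+O(\delta^4d^{\alpha-4})
\qquad(|w|\le2\delta),
$$
where $Q$ and $S$ are symmetric bilinear and trilinear forms, of norms $O(d^{\alpha-2})$ and $O(d^{\alpha-3})$ respectively.

Substitute $w=\xi+\eta$, $w=\xi$ and $w=\eta$. All polynomial terms that do not involve both $\xi$ and $\eta$ cancel, leaving
$$
T_{xy}=\mathbb E\big[2Q(\xi,\eta)+3S(\xi,\xi,\eta)+3S(\xi,\eta,\eta)\big]+O(\delta^4d^{\alpha-4}).
$$
By independence, a variable that occurs linearly can be replaced by its mean. The expectation therefore equals
$$
-2Q(m_x,m_y)-3\,\mathbb ES(\xi,\xi,m_y)+3\,\mathbb ES(m_x,\eta,\eta).
$$
Consequently
$$
\begin{aligned}
|T_{xy}|&\lesssim|m_x||m_y|\,d^{\alpha-2}+\delta^2\big(|m_x|+|m_y|\big)d^{\alpha-3}+\delta^4d^{\alpha-4}\\
&=d^{\alpha-2}\Big(|m_x|+\frac{\delta^2}{d}\Big)\Big(|m_y|+\frac{\delta^2}{d}\Big).
\end{aligned}
$$
The inequality $(a+c)(b+c)\le a^2+b^2+2c^2$ now gives (3).

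**Step 3: summation.** If $u\in R_y$, then $|x-u|+\delta\le d_{xy}$. So for $\beta>0$, by (1),
$$
\sum_{y\in X}d_{xy}^{-\beta}\le N\int\frac{d\sigma(u)}{(|x-u|+\delta)^\beta}=\frac N2\int_0^2\frac{r\,dr}{(r+\delta)^\beta}.
$$
Take $\beta=4-\alpha$ and $\beta=2-\alpha$. Since $0<\alpha<2$, we obtain
$$
\sum_{y\in X}d_{xy}^{\alpha-4}\le\frac N2\int_0^\infty(r+\delta)^{\alpha-3}\,dr\lesssim N\delta^{\alpha-2},
\qquad
\sum_{y\in X}d_{xy}^{\alpha-2}\le\frac N2\int_0^2r^{\alpha-1}\,dr\lesssim N .
$$
Summing (3) over $x,y\in X$, and using (2) and $d_{xy}=d_{yx}$, gives
$$
\Delta_\alpha(X)\lesssim N^2\delta^{2+\alpha}+N\sum_{x\in X}|m_x|^2 .
$$

**Step 4: nonnegativity.** Let $\mu$ be the counting measure of $X$ minus $N\sigma$; it has total mass zero. The binomial series $(1-t)^{\alpha/2}=1-\sum_{n\ge1}c_nt^n$ has $c_n>0$ and $\sum c_n=1$, so it converges uniformly on $[-1,1]$. By (1) and the identity $|u-v|^2=2(1-u\cdot v)$,
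$$
\Delta_\alpha(X)=-\iint|u-v|^\alpha\,d\mu(u)\,d\mu(v)
=2^{\alpha/2}\sum_{n\ge1}c_n\iint(u\cdot v)^n\,d\mu(u)\,d\mu(v).
$$
The last double integral equals $\big|\int u^{\otimes n}\,d\mu(u)\big|^2\ge0$. $\qquad\blacksquare$

## 3. Proof of Theorem 1

Let $\rho_j=\sqrt{1-h_j^2}$ be the radius of the $j$-th parallel. We first note that
$$
\sqrt N\,\rho_j\le r_j\le8\sqrt N\,\rho_j\qquad(1\le j\le2M-1). \tag{4}
$$
For $j<M$ we have $1-h_j=4j^2/N=r_j^2/(4N)$ and $1\le1+h_j\le2$, so $r_j^2/4\le N\rho_j^2\le r_j^2/2$. The case $j>M$ is symmetric. For $j=M$ we have $\rho_M=1$, and $4M^2\le N\le4M^2+8M+3$ gives $4M\le r_M\le15M$ and $2M\le\sqrt N\le4M$. This proves (4).

**The cells.** Use the coordinates
$$
u=\big(\sqrt{1-t^2}\cos\theta,\ \sqrt{1-t^2}\sin\theta,\ t\big),\qquad d\sigma=\frac{dt\,d\theta}{4\pi}.
$$
To the point $x\in\mathcal P_N$ with height $h_j$ and longitude $\theta_x$ assign the cell
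$$
R_x=\big\{u:\ |t-h_j|\le r_j/N,\ \ |\theta-\theta_x|\le\pi/r_j\big\}.
$$
These cells cut the $j$-th band into $r_j$ equal pieces. So they partition the sphere up to null sets, and each has measure $1/N$. To study one cell, rotate about the vertical axis so that $\theta_x=0$, that is, $x=(\rho_j,0,h_j)$.

**The cells are small.** For $u\in R_x$,
$$
\big|\sqrt{1-t^2}-\rho_j\big|=\frac{|t^2-h_j^2|}{\sqrt{1-t^2}+\rho_j}\le\frac{2r_j}{N\rho_j}.
$$
Move from $x$ to $u$ in $\mathbb R^3$ by changing first the longitude, then the distance from the axis, and then the height. By (4),
$$
|u-x|\le\frac{\pi\rho_j}{r_j}+\frac{2r_j}{N\rho_j}+\frac{r_j}N\le\frac{\pi+16+8}{\sqrt N}.
$$
We may therefore take $\delta=28/\sqrt N$.

**The points are close to the centroids.** The second coordinate of $m_x$ vanishes, because $R_x$ is symmetric under $\theta\mapsto-\theta$. The third vanishes, because on $R_x$ the height $t$ is uniformly distributed on an interval with midpoint $h_j$. Hence $|x\cdot m_x|=\rho_j|m_x|$.

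On the other hand, $x\cdot(u-x)=-\frac12|u-x|^2$ for unit vectors $x$ and $u$. Averaging over $u\in R_x$ gives $|x\cdot m_x|\le\delta^2/2$. So, by (4),
$$
|m_x|\le\frac{\delta^2}{2\rho_j}\lesssim\frac1{r_j\sqrt N}. \tag{5}
$$

**Conclusion.** There are $r_j$ points on the $j$-th parallel, and $r_j=r_{2M-j}\ge4j$ for $j\le M$. Thus (5) gives
$$
N\sum_{x\in\mathcal P_N}|m_x|^2\lesssim\sum_{j=1}^{2M-1}\frac1{r_j}\le\sum_{j=1}^M\frac1{2j}\lesssim\log N .
$$
By Proposition 2,
$$
0\le\Delta_\alpha(\mathcal P_N)\lesssim N^{1-\alpha/2}+\log N\lesssim N^{1-\alpha/2}.\qquad\blacksquare
$$

## 4. Consequences

The two corollaries in [5] follow from Theorem 1 exactly as they do there.

**Cap discrepancy.** For $C(u,t)=\{v\in\mathbb S^2:u\cdot v\ge t\}$ and an $N$-point set $X$, let
$$
D(X)^2=\int_{-1}^1\int_{\mathbb S^2}\Big|\frac{\#(X\cap C(u,t))}N-\sigma(C(u,t))\Big|^2\,d\sigma(u)\,dt .
$$
Stolarsky's invariance principle [11] states that $4N^2D(X)^2=\Delta_1(X)$. Beck [3] proved that $D(X)\ge cN^{-3/4}$ for all $X$, with an absolute constant $c>0$. Hence $D(\mathcal P_N)\asymp N^{-3/4}$.

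**Numerical integration.** For $1<s<2$, it is shown in [7] that
$$
\sup_{\|f\|_{H^s(\mathbb S^2)}\le1}\Big|\frac1N\sum_{x\in X}f(x)-\int f\,d\sigma\Big|^2\le C_s\,N^{-2}\Delta_{2s-2}(X).
$$
Hence the worst-case error of $\mathcal P_N$ in $H^s(\mathbb S^2)$ is at most $C_s'N^{-s/2}$.
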